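\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{rem}[Def]{Remark}
\newtheorem{hyp}[Def]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Res}{\mathcal R}
\newcommand{\Ac}{\mathcal S}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Ce}{\mathscr C}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{The multiwell tunneling problem for reversible jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider generators $H_\ep$ of reversible substochastic jump processes on $\R^n$ with jumps of size $\ep$ and a smooth multiwell potential. The jump measure may be singular and infinite. Under Cram\'er's condition, without which there is no spectral gap, we determine all gaps in the lowest cluster of eigenvalues with relative error tending to zero. They are the eigenvalues of a weighted graph, built from the masses of the ground state in the wells and from tunneling coefficients which we compute by classical mechanics. No assumption is made on the minimal Finsler geodesics: they may be degenerate and may run through any number of non-resonant wells. Schr\"odinger operators are included.
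\end{abstract}

\maketitle

\section{Introduction}

We determine the exponentially small gaps at the bottom of the spectrum of a non-local operator $H_\ep$ on $\R^n$, which generates a reversible jump process killed by a multiwell potential. The results include the prefactor, and they hold for any number and position of the wells.

For Schr\"odinger operators, the theory of tunneling in several dimensions is due to Helffer and Sj\"ostrand \cite{HS1,HS2,HS3} and to Simon \cite{Si2}. Klein and Rosenberger carried it over to difference operators on $\ep\mathbb Z^n$. They obtained complete asymptotics for the interaction of two wells joined by a non-degenerate geodesic, or by a non-degenerate manifold of geodesics \cite{KR1,KR2}. For jump processes on $\R^n$, Klein, L\'eonard and Rosenberger \cite{KLR} proved Agmon estimates and named the general multiwell problem as their main goal. A tunneling formula in that setting is stated as an expectation in \cite{KR2}, and to our knowledge none has been proved. The sharp results we know for non-local operators in the continuum concern special symbols \cite{HP,DR}, or random walks with an explicit ground state \cite{BHM,No}. The latter belong to the theory of the Eyring--Kramers law \cite{BEGK,HKN}.

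Besides the singularity of the jump measure, a general solution meets two difficulties which are already present for Schr\"odinger operators. First, the gaps may lie on many exponential scales, so an interaction matrix known up to a common additive error does not determine all of them. Second, minimal geodesics may be degenerate and may pass through further wells. Such passages are unavoidable for processes without killing, where every saddle point of the energy is a well.

Let $H_\ep$, $0<\ep\le\ep_0$, be the self-adjoint operator in $L^2(\R^n)$ associated with the closure of the following form on $\Ce_0^\infty(\R^n)$:
\[
\E_\ep[u]=\frac12\iint|u(x+\ep\gamma)-u(x)|^2K_\ep(x,d\gamma)\,dx
+\frac{\ep^2}2\int A\nabla u\cdot\nabla\bar u\,dx+\int V|u|^2\,dx .
\]

\begin{hyp}\label{H}
\begin{enumerate}
\item $K_\ep(x,d\gamma)=\kappa(x+\frac\ep2\gamma,\gamma;\ep)\,\mu(d\gamma)$, where $\mu$ is a symmetric positive measure on $\R^n\setminus\{0\}$ with $\int|\gamma|^2e^{c|\gamma|}\mu(d\gamma)<\infty$ for all $c$. The Borel function $\kappa$ is even in $\gamma$, smooth in $(x,\ep)\in\R^n\times[0,\ep_0]$, and satisfies
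\[
\kappa\ge e^{-C(1+|\gamma|)},\qquad |\partial^\alpha_{x,\ep}\kappa|\le e^{C_\alpha(1+|\gamma|)} .
\]
\item The real symmetric matrix $A(x;\ep)$ is smooth and bounded with all derivatives. Either $A\ge c>0$, or $A=0$ and $\mu$ satisfies Cram\'er's condition
\begin{equation}\label{cramer}
\liminf_{|\xi|\to\infty}\int(1-\cos\gamma\cdot\xi)\,\mu(d\gamma)>0 .
\end{equation}
\item $V(x;\ep)$ is real and smooth on $\R^n\times[0,\ep_0]$, and $V\ge c>0$ for $x$ outside a compact set. The function $V_0=V(\cdot\,;0)$ is non-negative. Its zeros form a finite non-empty set of non-degenerate minima $x_l$, called wells.
\end{enumerate}
\end{hyp}

The measure $K_\ep(x,d\gamma)dx$ is reversible by (a). For $A=0$ these are forms of the type considered in \cite{KLR}, with smooth dependence on $x$. No regularity in $\gamma$ is required; for instance, $\mu$ may be surface measure on a sphere. For $\mu=0$ we obtain Schr\"odinger operators.

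The classical Hamiltonian is
\[
\int(\cosh\gamma\cdot p-1)\,\kappa(x,\gamma;\ep)\,\mu(d\gamma)+\tfrac12Ap\cdot p-V=h_0(x,p)+\ep h_1(x,p)+O(\ep^2).
\]
The function $h_0$ is even and uniformly convex in $p$. Its Legendre transform satisfies $L(x,v)\ge L(x,0)=V_0(x)$. Let $\Ac_t(z,x)$ be the minimal action $\int_0^tL$ of a curve from $z$ to $x$ in time $t$. Then $d=\inf_t\Ac_t$ is the Finsler distance of \cite{KR1,KLR}. We put $d_l=d(x_l,\cdot)$ and $S_{jk}=d(x_j,x_k)$.

The point $(x_l,0)$ is a hyperbolic fixed point of the flow of $h_0$, with exponents $\pm\lambda_{l,m}$, where $0<\lambda_l:=\lambda_{l,1}\le\dots\le\lambda_{l,n}$. Near $x_l$ the function $d_l$ is smooth, and the outgoing manifold is the graph of $\nabla d_l$. Let $Y^l_t$ be the flow of $v_l=\partial_ph_0(x,\nabla d_l)$. The WKB method (see Section \ref{prel}) gives a positive normalized quasimode near $x_l$,
\[
u_l=\ep^{-n/4}a_l(x;\ep)e^{-d_l/\ep},\qquad (H_\ep-\ep\omega_l)u_l=O(\ep^\infty)e^{-d_l/\ep}.
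\]
Here $a_l$ and $\omega_l$ have expansions in powers of $\ep$, and $\omega_l(0)=e_l:=\frac12\sum_m\lambda_{l,m}+\partial_\ep V(x_l;0)$.

\begin{Def}
Let $\omega_*=e_*+O(\ep)$ be the smallest of the formal series $\omega_l$. The well $x_l$ is \emph{resonant}, $l\in\Res$, if its series is $\omega_*$; we then choose $\omega_l=\omega_*$. We set $\nu_l=\omega_l-\omega_*$. Two distinct $j,k\in\Res$ form an \emph{edge} if $S_{jk}<S_{jl}+S_{lk}$ for all other $l\in\Res$.
\end{Def}

Let $E_0$ be the bottom of the spectrum and $\psi\ge0$ a normalized ground state. Put $B_j=\{|x-x_j|\le\sqrt\ep\}$, $W_j=\ep\id_{B_j}$ and $W=\sum_{j\in\Res}W_j$. For $j,k\in\Res$ we define
\begin{equation}\label{defw}
\alpha_j=\frac{\|\psi\|_{L^2(B_j)}}{\|u_j\|_{L^2(B_j)}},\qquad
w_{jk}=\bigl\langle W_ju_j,(H_\ep+W-E_0)^{-1}W_ku_k\bigr\rangle .
\end{equation}
These objects exist by Lemma \ref{harm}. The number $\alpha_j^2$ is the mass of the ground state in the well $x_j$, and $w_{jk}$ is the tunneling coefficient.

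\begin{theo}\label{T1}
Assume Hypothesis \ref{H} and let $r=|\Res|$. For some $C$ and all small $\ep$, the spectrum of $H_\ep$ below $\ep\omega_*+\ep^C$ consists of $r$ eigenvalues $E_0<E_1\le\dots\le E_{r-1}$, all equal to $\ep\omega_*+O(\ep^\infty)$. They satisfy
\[
E_m-E_0=\bigl(1+O(\ep^\infty)\bigr)\,\sigma_m\qquad(1\le m\le r-1),
\]
where $0=\sigma_0<\sigma_1\le\dots\le\sigma_{r-1}$ are the min-max values on $\R^\Res$ of
\begin{equation}\label{graph}
\sum_{\text{edges }\{j,k\}}w_{jk}\,\alpha_j\alpha_k\,(f_j-f_k)^2\Big/\sum_{j\in\Res}\alpha_j^2f_j^2 .
\end{equation}
\end{theo}

We now compute $w_{jk}$. Fix an edge, write $S=S_{jk}$, and let $\M=\{d_j+d_k=S\}$ be the union of the minimal geodesics from $x_j$ to $x_k$. Away from the wells they are the orbits of a Lipschitz vector field $b$ on $\M$, which gives their velocity as Hamiltonian trajectories (Lemma \ref{geo}). The numbers $d_j(x_l)$ with $x_l\in\M$ are called \emph{levels}.

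\begin{Def}
Let $J\subset(0,S)$ be a compact interval containing no level. A \emph{gate} over $J$ is a function $\chi\in\Ce^\infty(\R^n,[0,1])$ which equals $1$ near $\M\cap\{d_j\le\min J\}$, equals $0$ near $\M\cap\{d_j\ge\max J\}$, and satisfies $b\cdot\nabla\chi\le0$ on $\M$. Its \emph{density} $\rho$ is a continuous non-negative extension of $-b\cdot\nabla\chi|_\M$, supported near $\M$ and in $\{d_j\in J\}$.
\end{Def}

Thus $\int\rho\,dt=1$ along every minimal geodesic. We choose gates $\chi_0,\dots,\chi_N$ over disjoint intervals $J_0<\dots<J_N$. We require that every level except $0$ has an interval $J_i$ just below it, and every level except $S$ has one just above it. Here ``just'' means contained in its $s_0$-neighborhood, for a sufficiently small constant $s_0$. Two gates per well suffice.

We use the Van Vleck kernel
\[
P_t(z,x)=\frac{|\det\partial_z\partial_x\Ac_t(z,x)|^{1/2}}{(2\pi\ep)^{n/2}}
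\exp\Bigl(\int_0^th_1\,ds+(e_l-\nu_l)t-\frac{\Ac_t(z,x)}\ep\Bigr).
\]
Here $h_1$ is evaluated on the minimizing trajectory and $x_l$ is the well nearest to $z$. Note that $e_l-\nu_l=e_*+O(\ep)$. For a small fixed $\eta>0$ we set
\[
\Delta(z,t,x)=d_j(z)+\Ac_t(z,x)+d_k(x)-S\ \ge0,\qquad
g(z,x)=\int_{\{t:\,\Delta<\eta\}}P_t(z,x)\,dt .
\]
We shall see that $\Ac_t$ is smooth at all points which enter the next formula.

\begin{theo}\label{T2}
Assume Hypothesis \ref{H}. For every edge, $\ep^C\le e^{S/\ep}w_{jk}\le\ep^{-C}$ for some $C$, and
\begin{equation}\label{chain}
w_{jk}=(1+o(1))\,\ep\int u_j(z_0)\rho_0(z_0)\prod_{i=1}^N\bigl[g(z_{i-1},z_i)\rho_i(z_i)\bigr]\,u_k(z_N)\,dz_0\cdots dz_N .
\end{equation}
\end{theo}

This is a Laplace integral of fixed dimension with a non-negative integrand. The next theorem evaluates it in two cases. If $\lambda_l$ is a simple exponent, we put
\[
\zeta_l(x)=\lim_{t\to\infty}2e^{\lambda_lt}\,d_l(Y^l_{-t}x)^{1/2}.
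\]
This limit is positive precisely when the geodesic from $x_l$ to $x$ starts in the slowest direction.

\begin{theo}\label{T3}
Assume Hypothesis \ref{H} and let $\{j,k\}$ be an edge.
\begin{enumerate}
\item Suppose that $\M$ contains no well except $x_j,x_k$. Then $d_j$, $d_k$ and the amplitudes $a_j$, $a_k$ extend smoothly to a neighborhood of $\M\setminus\{x_j,x_k\}$, and $w_{jk}=(1+o(1))\,\ep\int\rho\,u_ju_k\,dx$ for any gate. There is a symbol $\beta\sim\sum\ep^m\beta_m$, compactly supported in this neighborhood, such that
\[
w_{jk}=(1+O(\ep^\infty))\,\ep^{1-n/2}\int\beta\,e^{-(d_j+d_k)/\ep}\,dx .
\]
If there is only one minimal geodesic and the transverse Hessian $D^2_\perp(d_j+d_k)$ is positive, then $w_{jk}\sim\ep^{1/2}e^{-S/\ep}\sum_{m\ge0}C_m\ep^m$. At any interior point of the geodesic,
\[
C_0=(2\pi)^{\frac{n-1}2}\,|b|\,a_j(\cdot\,;0)\,a_k(\cdot\,;0)\,\bigl(\det D^2_\perp(d_j+d_k)\bigr)^{-1/2}.
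\]
\item Suppose that all minimal geodesics pass through the same wells, with indices $j=l_0,l_1,\dots,l_{q+1}=k$. For $l\in\{l_1,\dots,l_q\}$, suppose that $\lambda_l$ is simple and that $\zeta_l>0$ on the orbits adjacent to $x_l$, and put $\hat u_l=\zeta_l^{-\nu_l/\lambda_l}u_l$. Put $\hat u_j=u_j$ and $\hat u_k=u_k$. If $\rho^{(i)}$ is the density of any gate between $x_{l_i}$ and $x_{l_{i+1}}$, then
\[
w_{jk}=(1+o(1))\prod_{i=0}^q\Bigl(\ep\int\rho^{(i)}\hat u_{l_i}\hat u_{l_{i+1}}\,dx\Bigr)
\prod_{l\in\{l_1,\dots,l_q\}}\frac{\Gamma(\nu_l/\lambda_l)}{\lambda_l}\,\ep^{\nu_l/\lambda_l-1}.
\]
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item Suppose that a group of Euclidean motions commutes with $H_\ep$ and permutes the resonant wells transitively. Then the $\alpha_j$ agree up to $O(\ep^\infty)$, and classical mechanics alone determines all gaps. For two wells, $E_1-E_0=(2+O(\ep^\infty))w_{jk}$. In general the $\alpha_j$ cannot be eliminated, since they react to exponentially small perturbations of $V$ \cite{JMS,HS2,Si4}.
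\item Processes without killing, reversible for $e^{-F/\ep}dx$ with a Morse function $F$, lead to operators of the present type (see \cite[Remark 1.7]{KLR}). There $\psi$ is a multiple of $e^{-F/2\ep}$, so the $\alpha_j$ are again explicit. The local minima of $F$ are the resonant wells, and the other critical points are non-resonant wells.
\item In Theorem \ref{T3}(b), if each segment is a single non-degenerate geodesic and $e_{l_i}>e_*$ for $1\le i\le q$, the power of $\ep$ in the prefactor is $\frac{1-q}2+\sum_{i=1}^q(e_{l_i}-e_*)/\lambda_{l_i}$. It can be irrational.
\item Condition \eqref{cramer} is necessary for a spectral gap. Let $A=0$ and suppose that the integral in \eqref{cramer} tends to zero along a sequence $\xi_m\to\infty$. For $f\in\Ce_0^\infty$, the functions $f_m=e^{i\xi_m\cdot x/\ep}f$ tend weakly to zero. Moreover $\int|e^{i\gamma\cdot\xi_m}-1|^2K_\ep(x,d\gamma)\to0$ uniformly in $x$, so $\E_\ep[f_m]\to\E_\ep[f]$. Hence $E_0$ lies in the essential spectrum.
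\end{enumerate}
\end{rem}

For Schr\"odinger operators, Theorem \ref{T3}(a) goes back to \cite{HS1}, and interaction through non-resonant wells is the subject of \cite{HS3}. We claim no priority for Theorem \ref{T3} in that case. Theorems \ref{T1} and \ref{T2}, in the generality stated, appear to be new for Schr\"odinger operators as well. We do not treat clusters of excited states, and we need more smoothness in $x$ than \cite{KLR}.

The proofs rest on positivity. We never estimate an eigenfunction pointwise, and we need no density for the semigroup. Instead we test a non-negative solution against Van Vleck kernels, and read the result as a positive measure which flows from one gate to the next. The product over cross sections in \eqref{chain} is modelled on Bogomolny's transfer operator \cite{Bo}. The use of $W$ is related to the soft capacities of \cite{BG}, and the reduction by means of the ground state goes back to \cite{JMS}.

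\section{Preliminary Results}\label{prel}

Lemmata \ref{wkb}--\ref{agmon} contain the estimates on $H_\ep$, and Lemmata \ref{geo}--\ref{well} contain the classical mechanics. We write $H=H_\ep$. The constants $c,C>0$ may change from line to line, and $\ep$ is always small.

Since $L\ge V_0+c\min(|v|,|v|^2)$, all curves of interest stay in a fixed ball. Outside a larger ball we may therefore lower $V_0$, in all classical objects, to a positive constant. We do this in such a way that $V\ge V_0-C\ep$ on $\R^n$.

\begin{Lem}\label{wkb}
Let $a\in\Ce_0^\infty$, and let $\phi$ be real, smooth and bounded with all derivatives. Then, uniformly in $x$ and for $(a,\phi)$ in bounded sets,
\[
e^{\phi/\ep}H(ae^{-\phi/\ep})\sim\sum_{m\ge0}\ep^mD_ma ,
\]
with differential operators $D_m$. With $v=\partial_ph_0(x,\nabla\phi)$, the first two are
\[
D_0=-h_0(x,\nabla\phi),\qquad D_1=v\cdot\nabla+\tfrac12\dive v-h_1(x,\nabla\phi).
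\]
On bounded sets the left side is Lipschitz in $(a,\phi)$ for the $\Ce^2$-norm, uniformly in $\ep$. At a fixed positive distance from $\supp a$, the function $H(ae^{-\phi/\ep})$ has $L^2$-norm $O(e^{-M/\ep})$ for every $M$.
\end{Lem}

\begin{proof}
The local terms are elementary. By reversibility, the jump part of $Hf(x)$ is
\[
\frac12\int\bigl(Z_\gamma(\gamma)+Z_\gamma(-\gamma)\bigr)\mu(d\gamma),\qquad
Z_\gamma(y)=\bigl(f(x)-f(x+\ep y)\bigr)\kappa(x+\tfrac\ep2y,\gamma;\ep).
\]
For $f=ae^{-\phi/\ep}$ we have
\[
e^{\phi(x)/\ep}f(x+\ep y)=a(x+\ep y)\exp\Bigl(-\int_0^1y\cdot\nabla\phi(x+s\ep y)\,ds\Bigr).
\]
This is smooth in $(y,\ep)$ up to $\ep=0$, with derivatives $O(e^{C|y|})$. Since $Z_\gamma(0)=0$, the symmetrized integrand times $e^{\phi(x)/\ep}$ is $O(|\gamma|^2e^{C|\gamma|})$, and so are its $\ep$-derivatives. Taylor's formula gives the expansion, and the same bound gives the Lipschitz property. The last assertion follows from Minkowski's inequality and the exponential moments of $\mu$.
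\end{proof}

In particular, a phase only needs to be defined near the support of the amplitude. If $(\phi,a)$ depends on $t$ and solves
\begin{equation}\label{trans}
\partial_t\phi+h_0(x,\nabla\phi)=0,\qquad(\partial_t+D_1-e_*)a=0,
\end{equation}
then $(\ep\partial_t+H-\ep e_*)(ae^{-\phi/\ep})=O(\ep^2)e^{-\phi/\ep}$.

For $\phi=d_l$ we have $D_0=0$ and $(D_11)(x_l)=e_l$. The equation $v_l\cdot\nabla a=f$ has the smooth solution $\int_{-\infty}^0f\circ Y^l_t\,dt$ whenever $f(x_l)=0$. This determines the series $a_l$ and $\omega_l$ recursively, as in \cite[Chapter 3]{DS}. The amplitude $a_l$ extends to any open set on which $d_l$ is smooth and which is invariant under the backward flow. We denote by $\tilde u_l$ the product of $u_l$ with a cutoff near $x_l$. These functions have disjoint supports and norm $1+O(\ep^\infty)$.

\begin{Lem}\label{harm}
Exactly $r$ eigenvalues of $H$, counted with multiplicity, equal $\ep\omega_*+O(\ep^\infty)$, and the rest of the spectrum lies above $\ep\omega_*+\ep^C$. The corresponding spectral projection $\Pi$ satisfies $\Pi\tilde u_j=\tilde u_j+O(\ep^\infty)$ for $j\in\Res$. Moreover $H+W-E_0\ge\ep^{C}$, and $G=(H+W-E_0)^{-1}$ preserves positivity.
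\end{Lem}

\begin{proof}
Under \eqref{cramer}, the function $\int(1-\cos\gamma\cdot\xi)e^{-C|\gamma|}\mu(d\gamma)$ has a positive lower limit at infinity. It vanishes only at $\xi=0$, since integer multiples of a zero are zeros. In particular $\supp\mu$ spans $\R^n$, and the function is at least $c\min(|\xi|^2,1)$. In both cases of Hypothesis \ref{H}(b) we obtain
\[
\E_\ep[f]\ge c\int\min(\ep^2|\xi|^2,1)|\hat f|^2d\xi+\int(V_0-C\ep)|f|^2dx .
\]
Let $\|f_\ep\|=1$ and $\E_\ep[f_\ep]\le C\ep$, and put $F_{l,\ep}(y)=\ep^{n/4}f_\ep(x_l+\sqrt\ep y)$. By this inequality and the Kolmogorov--Riesz theorem, along a subsequence $F_{l,\ep}\to F_l$ in $L^2_{loc}$, with $\sum_l\|F_l\|^2=1$.

For fixed $\gamma$, the quotient $\ep^{-1/2}(F_{l,\ep}(y+\sqrt\ep\gamma)-F_{l,\ep}(y))$ tends to $\gamma\cdot\nabla F_l$ in distributions. Weak lower semicontinuity and Fatou's lemma give
\[
\liminf\ep^{-1}\E_\ep[f_\ep]\ge\sum_l\int\Bigl(\tfrac12\partial_p^2h_0(x_l,0)\nabla F_l\cdot\nabla\bar F_l+\bigl(\tfrac12D^2V_0(x_l)y\cdot y+\partial_\ep V(x_l;0)\bigr)|F_l|^2\Bigr)dy .
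\]
The $l$-th oscillator has the simple lowest eigenvalue $e_l$, and the rescaled $\tilde u_l$ converges to its ground state. Hence $\E_\ep\ge\ep(e_*+c)$ on the orthogonal complement of the $\tilde u_l$ with $e_l=e_*$.

By min-max, the spectral subspace below $\ep(e_*+c)$ has dimension at most the number of these wells. The quasimodes show that equality holds and that the eigenvalues are $\ep\omega_l+O(\ep^\infty)$. Since $\nu_l\ge\ep^C$ for $l\notin\Res$, the first two assertions follow.

It follows that $H-E_0\ge\ep^C(1-\Pi)$ and $\Pi W\Pi\ge c\ep\Pi$. We also have
\[
\langle Wf,f\rangle\ge\tfrac12\langle W\Pi f,\Pi f\rangle-\ep\|(1-\Pi)f\|^2 .
\]
Therefore $H+W-E_0\ge H-E_0+\ep^CW\ge c\ep^{C+1}$. Finally, the semigroup of $H+W$ preserves positivity by the Beurling--Deny criterion, and hence so does $G$.
\end{proof}

A \emph{weight} is a real $\Ce^{1,1}$ function $\varphi$, constant outside a compact set, with $h_0(x,\nabla\varphi)\le0$. Fenchel's inequality gives $L(x,v)\ge\nabla\varphi\cdot v$, so $|\varphi(x)-\varphi(y)|\le d(x,y)$. If $F$ is smooth and $0\le F'\le1$, then $F\circ\varphi$ is again a weight.

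\begin{Lem}\label{weight}
Given a well $x_k$, a compact set and $\delta>0$, there is a weight $\varphi_k$ which equals $d_k$ at all wells and satisfies $\varphi_k\ge d_k-\delta$ on the compact set.
\end{Lem}

\begin{proof}
We use the following result of Bernard \cite[Theorem A and its proof]{Be}. Let $u$ be a Lipschitz subsolution of $h(x,\nabla u)\le0$, for a Tonelli Hamiltonian $h$ on a compact manifold. Let
\[
T_tu(x)=\min_z\bigl(u(z)+\Ac_t(z,x)\bigr),\qquad\breve T_tu(x)=\max_y\bigl(u(y)-\Ac_t(x,y)\bigr).
\]
These operators preserve subsolutions. For $t>0$ and sufficiently small $s>0$, the function $T_s\breve T_tu$ is $\Ce^{1,1}$. It tends uniformly to $u$ as $s,t\to0$.

Take $u=\min(d_k,D)$ with $D$ large. Outside $\{d_k\le D+1\}$, interpolate $h_0$ to $\frac12|p|^2-1$, and regard the problem as one on a large torus. Since $\Ac_t(x_l,x_l)=0$, neither operator changes the value of a subsolution at a well. It remains to compose $T_s\breve T_tu$ with a function $F$ as above which is the identity below $D-2$ and constant above $D-1$.
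\end{proof}

\begin{Lem}\label{agmon}
Let $\mathcal A$ be $H-z$ or $H+W-z$, where $|z|\le C\ep$ and $\|\mathcal A^{-1}\|\le\ep^{-C}$. For every weight $\varphi$ there is $C'$ such that $\|e^{\varphi/\ep}\mathcal A^{-1}e^{-\varphi/\ep}\|\le\ep^{-C'}$.
\end{Lem}

\begin{proof}
{\sl Step 1:} Let $\phi\in\Ce^{1,1}$ be bounded with bounded gradient. Multiplication by $e^{\pm\phi/\ep}$ preserves the form domain. Expanding the product of differences and using reversibility, as in \cite[Lemmata 2.1 and 2.2]{KLR}, gives
\begin{equation}\label{conj}
\operatorname{Re}\E_\ep(e^{-\phi/\ep}f,e^{\phi/\ep}f)\ge\int(V-t^\phi)|f|^2dx,
\end{equation}
where
\[
t^\phi(x)=\int\Bigl(\cosh\frac{\phi(x+\ep\gamma)-\phi(x)}\ep-1\Bigr)K_\ep(x,d\gamma)+\tfrac12A\nabla\phi\cdot\nabla\phi .
\]
We make a logarithmic correction to $\varphi$, in the spirit of \cite{HS1,KLR}. For $B\ge1$ put
\[
q(s)=\frac{B\ep}{B\ep+\min_l|s-\varphi(x_l)|},\qquad\phi(x)=\int_0^{\varphi(x)}(1-q(s))\,ds .
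\]
Then $|\phi-\varphi|\le C_B\,\ep|\log\ep|$ and $|q'|\le q/\ep$.

Fix $x$, and write $p=\nabla\varphi(x)$ and $q=q(\varphi(x))$. The argument of $\cosh$ in $t^\phi$ is $(1-\bar q)\,\ep^{-1}(\varphi(x+\ep\gamma)-\varphi(x))$, where $qe^{-C|\gamma|}\le\bar q\le1$. We use three facts:
\begin{itemize}
\item $\cosh((1-\bar q)s)-1\le(1-\bar q)(\cosh s-1)$;
\item $\ep^{-1}(\varphi(x+\ep\gamma)-\varphi(x))=p\cdot\gamma+O(\ep|\gamma|^2)$;
\item for bounded $p$, the function $h_0(x,p)+V_0(x)$ is comparable to $|p|^2$, even after a factor $e^{-C|\gamma|}$ is inserted in the jump integral.
\end{itemize}
They give, with constants independent of $B$,
\[
t^\phi\le(1-cq)\bigl(h_0(x,p)+V_0\bigr)+C\ep\le(1-cq)V_0+C\ep .
\]
Since $\min_l|\varphi-\varphi(x_l)|\le CV_0$, we have $qV_0\ge cB\ep$ wherever $V_0\ge B\ep$. Thus, for large constants $C_1$ and $B$, the function $Y=(C_1\ep)^{1/2}\id_{\{V_0\le B\ep\}}$ satisfies
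\[
V-t^\phi+Y^2-\operatorname{Re}z\ge\ep .
\]
By \eqref{conj}, $G^\sharp=(\mathcal A+Y^2)^{-1}$ exists and $\|e^{\varphi/\ep}G^\sharp e^{-\varphi/\ep}\|\le\ep^{-C}$. We choose $C_1$ and $B$ so that this also holds for one weight $\varphi_l$ of Lemma \ref{weight} for each well.

{\sl Step 2:} On $L^2(\{V_0\le B\ep\})$ let $T=1-YG^\sharp Y$. The resolvent identity gives
\[
T^{-1}=1+Y\mathcal A^{-1}Y,\qquad\mathcal A^{-1}=G^\sharp+G^\sharp YT^{-1}YG^\sharp .
\]
Decompose $T=D-T'$ into diagonal and off-diagonal blocks with respect to the wells. Every weight varies by $O(\ep)$ on each block. Hence Step 1 yields $\|T'_{ll'}\|\le\ep^{-C}e^{-S_{ll'}/\ep}$. As $\|T^{-1}\|\le\ep^{-C}$, also $\|D^{-1}\|\le2\ep^{-C}$. Now write
\[
T^{-1}=\sum_{m<M}(D^{-1}T')^mD^{-1}+(D^{-1}T')^MT^{-1}
\]
with $M$ large and fixed. The triangle inequality for $d$ gives $\|(T^{-1})_{ll'}\|\le\ep^{-C}e^{-S_{ll'}/\ep}$. Since $|\varphi(x_l)-\varphi(x_{l'})|\le S_{ll'}$, the assertion follows.
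\end{proof}

The reduced resolvent $G_\perp=(H-E_0)^{-1}(1-\Pi)$ is the Cauchy integral of $(z-E_0)^{-1}(H-z)^{-1}$ over a circle of radius $\ep^C$ about $E_0$. So the lemma applies to $G_\perp$ as well as to $G$, and
\begin{equation}\label{blocks}
\|\id_{B_l}G\id_{B_{l'}}\|+\|\id_{B_l}G_\perp\id_{B_{l'}}\|\le\ep^{-C}e^{-S_{ll'}/\ep}.
\end{equation}
For $k\in\Res$ we put $\Psi_k=GW_ku_k\ge0$. Then $\Psi_k=\tilde u_k+O(\ep^\infty)$ in $L^2$, and for small fixed $s$,
\begin{equation}\label{Psi}
\|e^{\varphi_k/\ep}\Psi_k\|\le\ep^{-C},\qquad\|e^{\varphi_k/\ep}(\Psi_k-u_k)\|_{L^2(\{d_k\le s\})}=O(\ep^\infty).
\end{equation}
To see the second estimate, write $\Psi_k-\tilde u_k=-G(H-E_0)\tilde u_k$, and take $s$ so small that $\tilde u_k=u_k$ near $\{d_k\le3s\}$. Then apply Lemma \ref{agmon} to the weight $F\circ\varphi_k$, where $F(t)=t$ for $t\le s$ and $F\le2s$.

From now on $\{j,k\}$ is a fixed edge and $\varphi=S-\varphi_k$. Thus $S-d_k\le\varphi\le d_j$, with equality on $\M$. Let $X_t$ be the flow of the Lipschitz field $b=\partial_ph_0(x,\nabla\varphi)$.

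\begin{Lem}\label{geo}
\begin{enumerate}
\item $\M$ is compact and invariant under $X_t$, and $b\cdot\nabla\varphi\ge V_0$ on $\M$. We have $\Delta(z,t,x)=0$ if and only if $z\in\M$ and $x=X_tz$. Every minimal geodesic is a finite chain of orbits joining wells.
\item For $z\in\M$ and $t>0$, the action $\Ac$ is smooth near $(z,t,X_tz)$. There the minimizer is unique and $\partial_z\partial_x\Ac_t$ is invertible.
\item Let $x\in\M$ and $s,t>0$. The function $z\mapsto\Ac_s(X_{-s-t}x,z)+\Ac_t(z,x)$ has a unique minimum, at $X_{-t}x$, and this minimum is non-degenerate. If the backward orbit of $x$ tends to $x_l$, then $d_l$ is smooth near $x$, and the same holds for $z\mapsto d_l(z)+\Ac_t(z,x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a): The action of a curve is at least the increment of $\varphi$ along it. In case of equality we call the curve calibrated. By Fenchel's inequality, it is then an orbit of $b$ and $L=b\cdot\nabla\varphi$ on it. If $\Delta(z,t,x)=0$, every minimizer is calibrated and lies in $\M$.

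Resting at a well costs nothing, so
\begin{equation}\label{LO}
d_l(x)=\min_z\bigl(d_l(z)+\Ac_t(z,x)\bigr)\qquad(t>0,\ x\in\R^n).
\end{equation}
For $x\in\M$, apply this to $d_j$ and, with time reversed, to $d_k$. This produces a curve through $x$ with $\Delta=0$, and proves the first two assertions.

Curves of bounded action and long duration come close to a well. Hence, for two points on a minimal geodesic with no level between them, the infimum over $t$ in the definition of $d$ is attained. So they lie on one orbit.

(b): The orbit is calibrated on all of $\R$, so it minimizes the action on every interval. A minimizer which extends as a minimizer to a larger interval is unique and has no conjugate points, and the action is smooth near its endpoints \cite[Chapter 6]{CS}.

(c): In both cases a minimum gives a calibrated curve ending at $x$, so it is located at $X_{-t}x$. Let $\phi$ denote the first summand, and suppose that it is smooth near $X_{-t}x$. The function
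\[
(z,y)\mapsto\phi(z)+\Ac_t(z,y)+\Ac_1(y,X_1x)
\]
has a minimum at $(X_{-t}x,x)$. Its Hessian is non-negative and has an invertible off-diagonal block. This forces the $zz$-block to be positive definite.

For $\phi=d_l$ the smoothness assumption holds when $t$ is large. Then \eqref{LO} and the implicit function theorem show that $d_l$ is smooth near $x$. This applies to every point of the orbit, so the restriction on $t$ can be dropped.
\end{proof}

Gates exist by (a): one can take decreasing functions of a smooth $\Ce^1$-approximation of $\varphi$.

\begin{Lem}\label{lap}
Wherever $\Ac$ is smooth with invertible mixed Hessian, $P_t(z,\cdot)$ solves \eqref{trans}, up to the factor $e^{(e_l-\nu_l-e_*)t}$.

Let $\theta_t=a_te^{-\phi_t/\ep}$ be a positive solution of \eqref{trans}. Suppose that $z\mapsto\phi_0(z)+\Ac_t(z,x)$ has a unique minimum $z^*$, which is non-degenerate and has the value $\phi_t(x)$. Then for continuous compactly supported $\rho$,
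\[
\int\rho(z)\theta_0(z)P_t(z,x)\,dz=(\rho(z^*)+o(1))\,\theta_t(x),
\]
locally uniformly in the parameters.
\end{Lem}

\begin{proof}
Up to sign, $\det\partial_z\partial_x\Ac_t$ is the Jacobian of the map from $x$ to the initial momentum. This map is constant along the trajectories from $z$. So the determinant solves the continuity equation, which gives the first assertion.

Differentiating the equation for $z^*$ gives $\partial_z^2(\phi_0+\Ac_t)\,\partial_xz^*=-\partial_z\partial_x\Ac_t$. Laplace's method therefore produces the amplitude
\[
\rho(z^*)\,a_0(z^*)\,|\det\partial_xz^*|^{1/2}\exp\int_0^t(h_1+e_*)\,ds .
\]
By Liouville's formula and \eqref{trans}, this equals $\rho(z^*)a_t(x)$.
\end{proof}

\begin{Lem}\label{well}
Each well $x_l$ has a neighborhood $U_l$ such that $\Ac_t(z,x)$ is smooth for $t\ge1$ and $z,x\in U_l$. With $u_l^0=\ep^{-n/4}a_l(\cdot\,;0)e^{-d_l/\ep}$ we have
\[
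P_t(z,x)=u_l^0(z)u_l^0(x)\exp\bigl(-\nu_lt+Q_t(z,x)-R_t(z,x)/\ep\bigr).
\]
The functions $R_t$ and $Q_t$ do not depend on $\ep$. They, their first $t$-derivatives and each of their $(z,x)$-derivatives are $O(e^{-ct})$. If $\lambda_l$ is simple, then $e^{\lambda_lt}R_t$ converges uniformly to a continuous function of modulus $\zeta_l(z)\zeta_l(x)$.
\end{Lem}

\begin{proof}
Choose linear coordinates in which $x_l=0$ and $h_0=\frac12|p|^2-\frac12|\Lambda x|^2$ up to cubic terms, with $\Lambda=\operatorname{diag}(\lambda_{l,m})$. Both sides of the formula transform in the same way. We shrink $U_l$ whenever necessary.

{\sl Step 1:} If $|z|,|x|\le\delta$ and $t\ge1$, then $\Ac_t\le C\delta^2$. So a minimizer $\gamma$ stays within $C\delta$ of $0$, and its velocity is $O(\delta)$ at some time. By conservation of energy, its momentum is $O(\delta)$ at all times.

We solve for $\gamma$ as a two-point problem, following Shilnikov. The linearized problem has a Green kernel bounded by $Ce^{-\lambda_l|s-s'|}$, uniformly in $t\ge1$. Contraction in the supremum norm shows that the small solution is unique and smooth, and that its $(z,x)$-derivatives are bounded uniformly in $t$. The same estimate with an exponential weight shows that two solutions with the same $x$ differ by $O(e^{-cs})$ at time $s$, and two with the same $z$ by $O(e^{-c(t-s)})$. In particular, position and momentum are $O(e^{-cs}+e^{-c(t-s)})$.

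Comparison with the outgoing trajectory $Y^l_{s-t}x$ gives $\nabla_x\Ac_t=\nabla d_l(x)+O(e^{-ct})$, and similarly in $z$. Since $\Ac_t(0,0)=0$, the function $R_t=\Ac_t-d_l(z)-d_l(x)$ is $O(e^{-ct})$. Its $(z,x)$-derivatives are bounded, so they decay exponentially by interpolation.

{\sl Step 2:} Define $Q_t$ by the stated formula; it is symmetric in $(z,x)$. Subtract the transport equation of $a_l(\cdot\,;0)$ from that of $P_t$. With $v=\partial_ph_0(x,\nabla_x\Ac_t)$, Step 1 shows that $(\partial_t+v\cdot\nabla_x)Q_t$ decays exponentially, with all $(z,x)$-derivatives.

Integration along $\gamma$ from time $1$ shows that the derivatives of $Q_t$ are bounded. Integration from time $t/2$ gives
\[
Q_t(z,x)=Q_{t/2}(z,\gamma(t/2))+O(e^{-ct})=Q_{t/2}(z,0)+O(e^{-ct}).
\]
By symmetry we may repeat this in $z$, and obtain $Q_t(z,x)=Q_{t/4}(0,0)+O(e^{-ct})$. At $z=x=0$ the Van Vleck determinant is $\prod_m\lambda_{l,m}/\sinh\lambda_{l,m}t$, and $a_l(0;0)^2=\prod_m(\lambda_{l,m}/\pi)^{1/2}$. Hence $Q_t(0,0)=O(e^{-ct})$. Interpolation treats the $(z,x)$-derivatives of $Q_t$. The equations \eqref{trans} treat the $t$-derivatives of $R_t$ and $Q_t$.

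{\sl Step 3:} Let $\lambda=\lambda_l$ be simple. Use the coordinates $\xi^\pm=\nabla d_l(x)\pm p$. The manifolds $\xi^\pm=0$ are invariant, and $h_0$ vanishes on both. With $|\xi|=|\xi^+|+|\xi^-|$, it follows that
\[
\dot\xi^\pm=(\pm\Lambda+O(|\xi|))\xi^\pm,\qquad h_0=-\tfrac12\xi^+\cdot\xi^-+O(|\xi^+||\xi^-||\xi|).
\]
On $[0,t/2]$ we have $|\xi(s)|\le Ce^{-cs}$. By Gronwall's inequality, $y(s)=e^{\lambda s}\xi^-(s)$ is bounded there, and $\dot y=(\lambda-\Lambda)y+O(e^{-cs})$. On bounded time intervals the trajectory converges, as $t\to\infty$, to the incoming trajectory from $z$. Hence, uniformly,
\[
e^{\lambda t/2}\xi^-(t/2)\to(2\lambda\pi(z),0,\dots,0),\qquad\pi(z):=\lim_{s\to\infty}e^{\lambda s}(Y^l_{-s}z)_1 .
\]
The same holds for $\xi^+$, with $x$ in place of $z$. Evaluating the energy at time $t/2$, we find
\[
\partial_tR_t=-h_0=\bigl(2\lambda^2\pi(z)\pi(x)+o(1)\bigr)e^{-\lambda t}.
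\]
Thus $e^{\lambda t}R_t\to-2\lambda\pi(z)\pi(x)$. Finally, $\zeta_l=\sqrt{2\lambda}\,|\pi|$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\Psi=\Psi_k$. Recall that $\varphi_k\ge S-d_j$, and that $\varphi_k$ can be chosen arbitrarily close to $d_k$. So \eqref{Psi} gives, on any compact set and for every $\delta>0$,
\begin{equation}\label{apriori}
\|e^{(S-d_j)/\ep}\Psi\|_{L^1}\le\ep^{-C},\qquad\|e^{d_k/\ep}\Psi\|_{L^1}\le e^{\delta/\ep}.
\end{equation}
By the definition of $\Psi$, for $f\in\Ce_0^\infty$ vanishing near $x_k$,
\begin{equation}\label{weak}
\langle\Psi,(H+W-E_0)f\rangle=0 .
\end{equation}
We call a number \emph{negligible} if it is $O(\ep^\infty)e^{-S/\ep}$. We call a function of $z$ negligible if it is uniformly $O(\ep^\infty)e^{(d_j(z)-S)/\ep}$. Both are denoted by $\Ng$. By \eqref{apriori}, on compact sets,
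\begin{equation}\label{negl}
\int e^{-\Ac_t(z,x)/\ep}\Psi(x)\,dx\le\ep^{-C}e^{(d_j(z)-S)/\ep},
\end{equation}
and the part of this integral over $\{\Delta\ge\delta\}$ is negligible for each $\delta>0$.

We take $s_0$ so small that $\{d_l\le3s_0\}\subset U_l$ for all $l$, and that \eqref{Psi} holds with $s=3s_0$. We also fix a small time $\tau>0$. The symbol $o_\tau$ denotes a quantity whose upper limit as $\ep\to0$ tends to zero with $\tau$. In place of the values of $\Psi$ we use the averages
\[
\bar\Psi(z)=\int_{\{x:\,\Delta(z,\tau,x)<\eta\}}P_\tau(z,x)\Psi(x)\,dx .
\]

{\sl Step 1:} We describe the trajectories between two consecutive gates.

Fix $i<N$. Choose intervals $J_{i+1}\Subset I\Subset I^*\Subset J$ such that $J$ is only slightly larger than $J_{i+1}$ and $\bar J$ contains no level. Let
\[
\mathcal D=\{(z,t,x):\ d_j(z)\in J_i,\ t\ge\tau,\ d_j(x)\le\sup J,\ \Delta<\eta\}.
\]
Consider a sequence in $\mathcal D$ with $\Delta\to0$. If $t$ is bounded, its limit points are of the form $(z,t,X_tz)$ with $z\in\M$.

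If $t\to\infty$, then along a subsequence the minimizers come arbitrarily close to a well $x_l$. In the limit, $d_j(z)+d_l(z)+d_l(x)+d_k(x)=S$. Hence $x_l\in\M$, and
\[
d_l(z)=d_j(x_l)-d_j(z),\qquad d_l(x)=d_j(x)-d_j(x_l).
\]
By the choice of the gates, both numbers are at most $2s_0$. The well $x_l$ is non-resonant, since $\{j,k\}$ is an edge.

Thus, for large $T$ and small $\eta$, Lemma \ref{geo}(b) applies on $\mathcal D\cap\{t\le T\}$, and Lemma \ref{well} applies on $\mathcal D\cap\{t\ge T\}$. In particular $\Ac_t$ is smooth on $\mathcal D$. The $x$-derivatives of $\Ac_t$, and of the logarithm of the amplitude of $P_t$, are uniformly bounded there. Moreover
\begin{equation}\label{Pbound}
P_t\le C\ep^{-n/2}e^{-\nu t}e^{-\Ac_t/\ep}\quad\text{on }\mathcal D,\qquad\text{with }\nu=\ep^{C}.
\end{equation}
By \eqref{negl} and \eqref{Pbound}, decreasing $\eta$ changes all integrals below only by negligible terms. We do so freely, after $\tau$ has been chosen.

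The function $y\mapsto d_j(z)+\Ac_t(z,y)-\varphi(y)$ is non-negative, uniformly $\Ce^{1,1}$ near $x$, and at most $\Delta$ at $y=x$. Its gradient at $x$ is therefore $O(\sqrt\Delta)$, and
\begin{equation}\label{vb}
v:=\partial_ph_0(x,\nabla_x\Ac_t)=b(x)+O(\sqrt\Delta).
\end{equation}
Let $\ell$ be smooth and $\Ce^1$-close to $\varphi$. For small $\eta$, the function $\ell$ is close to $d_j$ on $\mathcal D$. By Lemma \ref{geo}(a) and \eqref{vb}, we have $v\cdot\nabla\ell\ge c$ on $\mathcal D\cap\{\ell(x)\in I^*\}$, with $c$ independent of $\tau$.

{\sl Step 2:} We derive a conservation law.

Fix $z$ with $d_j(z)\in J_i$. Let $\vartheta(t,x)\in[0,1]$ be a smooth cutoff with bounded derivatives, equal to $1$ for $\Delta<\eta/3$ and to $0$ for $\Delta>2\eta/3$. It is obtained by smoothing $d_k$ in the definition of $\Delta$. Let $\varpi=1+O(\ep)$ be a smooth symbol which equals $a_l(x;\ep)/a_l(x;0)$ on each $U_l$. Put
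\[
f_t=\vartheta\,\varpi\,P_t(z,\cdot),\qquad m_t(dx)=f_t\Psi\,dx,\qquad m(dt,dx)=m_t(dx)\,dt\quad(t\ge\tau).
\]
These measures are non-negative.

On $\{\Delta<\eta/4\}$ write $(\ep\partial_t+H-E_0)f_t=r_tf_t$. Lemmata \ref{wkb} and \ref{lap} give $r_t=O(\ep^2)$. For $t\ge T$, the function $f_t$ is there a constant multiple of $u_l\exp(-\nu_lt+Q_t-R_t/\ep)$. Since $\ep\omega_l-E_0=\ep\nu_l+O(\ep^\infty)$, Lemma \ref{well} and the Lipschitz property in Lemma \ref{wkb} give $r_t=O(e^{-ct})+O(\ep^\infty)$. Combining the two bounds, we get for all $t\ge\tau$
\[
r_t=O(\ep^{3/2}e^{-ct})+O(\ep^\infty).
\]

Let $\Theta$ be either $\chi_{i+1}$ or $\hat\Theta\circ\ell$, where the smooth function $\hat\Theta$ decreases from $1$ to $0$ inside $I^*$. Since the $D_m$ are differential operators, on $\{\Delta<\eta/4\}$ we have
\[
(\ep\partial_t+H-E_0)(\Theta f_t)=\bigl[\Theta r_t+\ep\,v\cdot\nabla\Theta+O(\ep^2)\id_{\supp\nabla\Theta}+O(\ep^\infty)\bigr]f_t .
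\]
The support of $\Theta f_t$ avoids the resonant wells. We pair with $\Psi$ and use \eqref{weak}. The region $\Delta\ge\eta/4$ and the tails in Lemma \ref{wkb} contribute $e^{-\nu t}\Ng$. Hence
\[
\frac d{dt}\int\Theta\,dm_t=\int v\cdot\nabla\Theta\,dm_t+O(\ep^{1/2}e^{-ct})\int\Theta\,dm_t+O(\ep)\,m_t(\supp\nabla\Theta)+e^{-\nu t}\Ng .
\]
For small $\tau$ we have $\int\Theta\,dm_\tau=(1+O(\ep))\bar\Psi(z)+\Ng$, and $\int\Theta\,dm_t\to0$ as $t\to\infty$. The integrating factor of this differential equation is $1+O(\sqrt\ep)$. Therefore
\begin{equation}\label{flux}
\bar\Psi(z)=\int\bigl(1+O(\sqrt\ep)\bigr)(-v\cdot\nabla\Theta)\,dm+O(\ep)\,m(\supp\nabla\Theta)+\Ng .
\end{equation}

{\sl Step 3:} We bound the mass of $m$ near the gate.

Let $I'\Subset I''\subset I^*$. Choose $\hat\Theta$ with $\hat\Theta'<0$ on $\bar I'$ and $\supp\hat\Theta'\subset I''$. Since $v\cdot\nabla\ell\ge c$, \eqref{flux} gives
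\[
m(\ell\in I')\le C\bar\Psi(z)+O(\ep)\,m(\ell\in I'')+\Ng,
\]
with $C$ independent of $\tau$. By \eqref{negl} and \eqref{Pbound}, $m(\ell\in I^*)\le\ep^{-C}e^{(d_j(z)-S)/\ep}$. Iterating along arbitrarily long chains of intervals between $I$ and $I^*$, we obtain
\begin{equation}\label{occ}
m(\ell\in I)\le C\bar\Psi(z)+\Ng,
\end{equation}
again with $C$ independent of $\tau$.

Now take $\Theta=\chi_{i+1}$. By \eqref{vb}, for small $\eta$ we have $|v\cdot\nabla\chi_{i+1}+\rho_{i+1}|\le\tau$ on $\mathcal D$, and both terms vanish unless $\ell\in I$. So \eqref{flux} and \eqref{occ} give
\begin{equation}\label{flux2}
\bar\Psi(z)=\int\rho_{i+1}\,dm+o_\tau\bar\Psi(z)+\Ng .
\end{equation}

{\sl Step 4:} We prove the recursion
\begin{equation}\label{rec}
\bar\Psi(z)=(1+o_\tau)\int g(z,z')\rho_{i+1}(z')\bar\Psi(z')\,dz'+\Ng .
\end{equation}
Insert the definitions of $g$ and $\bar\Psi$ on the right, and integrate over $z'$ first. For small $\tau$, only times $t\ge\tau$ and points $x$ with $\ell(x)\in I$ occur. The region where $\Delta(z,t+\tau,x)$ is bounded away from zero is negligible. Where it is small, Lemmata \ref{geo}(c) and \ref{lap} give
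\[
\int P_t(z,z')\rho_{i+1}(z')P_\tau(z',x)\,dz'=\bigl(\rho_{i+1}(z^*)+o(1)\bigr)P_{t+\tau}(z,x),\qquad|z^*-x|\le C\tau .
\]
This is uniform in $t$. Indeed, by Lemma \ref{well} the phase converges in $\Ce^\infty$, as $t\to\infty$, to $d_l(z)+d_l(z')+\Ac_\tau(z',x)$, whose minimum is non-degenerate. The logarithmic derivatives of the amplitude remain bounded.

Since $\rho_{i+1}$ is uniformly continuous, the integral in \eqref{rec} equals
\[
\int\rho_{i+1}\,dm+o_\tau\,m(\ell\in I)+\Ng .
\]
Now \eqref{rec} follows from \eqref{occ} and \eqref{flux2}.

{\sl Step 5:} We treat the two ends.

At the first gate, let $\vartheta$ be a cutoff to the set where $d_j+d_k-S$ is small. Choose the intervals and $\Theta$ as above, with $J_0$ in place of $J_{i+1}$. Apply \eqref{weak} to $f=\Theta\vartheta u_j$. We have $\langle\Psi,Wf\rangle=w_{jk}$. With the measure $m=\vartheta u_j\Psi\,dx$, Lemma \ref{wkb} therefore gives
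\begin{equation}\label{start}
w_{jk}=\ep\int(-v_j\cdot\nabla\Theta)\,dm+O(\ep^2)\,m(\supp\nabla\Theta)+\Ng .
\end{equation}
This has the form \eqref{flux}, with $w_{jk}/\ep$ in place of $\bar\Psi(z)$. We repeat Steps 3 and 4, applying Lemma \ref{lap} to the stationary solution $u_j^0$. The result is
\[
w_{jk}=(1+o_\tau)\,\ep\int u_j\rho_0\bar\Psi\,dz+\Ng .
\]
At the last gate, the second estimate in \eqref{Psi} allows us to replace $\Psi$ by $u_k$ in the definition of $\bar\Psi$, with a negligible error. Lemma \ref{lap}, with time reversed, then gives $\bar\Psi=(1+o(1))u_k+\Ng$ on $\supp\rho_N$.

{\sl Step 6:} Let $\mathcal I$ denote the right side of \eqref{chain} without the factor $1+o(1)$.

By \eqref{Pbound}, $g(z,x)\le\ep^{-C}e^{-d(z,x)/\ep}$. So the integral of $u_j\rho_0\,g\,\rho_1\cdots g$ over $z_0,\dots,z_{i-1}$ is at most $\ep^{-C}e^{-d_j(z_i)/\ep}$. Integrating a negligible function of $z_i$ against it gives a negligible number. Step 5 and \eqref{rec} now yield
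\[
w_{jk}=(1+o_\tau)\,\mathcal I+\Ng,\qquad\mathcal I\le\ep^{-C}e^{-S/\ep}.
\]
For a lower bound, take a minimal geodesic and points $z_i$ on it with $\rho_i(z_i)>0$. If $z_{i-1}$ and $z_i$ lie on one orbit, let $t_i$ be the time between them. Otherwise they are joined through a well, and we take $t_i=C|\log\ep|$ with $C$ large. Consider the $\ep$-neighborhood of these points and times. There the total phase is at most $S+C\ep$ and the amplitude is at least $\ep^C$, by Lemma \ref{well}. Hence $\mathcal I\ge\ep^Ce^{-S/\ep}$, which absorbs $\Ng$. Since $\mathcal I$ does not depend on $\tau$, we may let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We regard (a) as the case $q=0$ of (b). Let $x_l$ and $x_{l'}$ be consecutive wells. By Lemma \ref{geo}(c) and its time reversal, $d_l$ and $d_{l'}$ are smooth near the orbits joining them. The sets $\{d_l+d_{l'}<S_{ll'}+\eta,\ d_l<s\}$, $s<S_{ll'}$, are invariant under the backward flow of $v_l$. So $u_l$ extends to them for small $\eta$, and likewise for $u_{l'}$.

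By the lower bound in Theorem \ref{T2}, all variables in \eqref{chain} may be restricted to an arbitrarily small neighborhood of $\M$. We include the given gates among the $\chi_i$.

{\sl Step 1:} Consider two consecutive gates on either side of an intermediate well $x_l$. No orbit crosses the level of $x_l$. So only large times occur in $g$ when $\eta$ is small, and all sufficiently large times occur when $z,x$ are close to $\M$.

For $z,x\in\M$ we have $\Ac_t(z,x)\ge d(z,x)=d_l(z)+d_l(x)$, that is, $R_t\ge0$. Since $\zeta_l>0$, Lemma \ref{well} gives
\[
R_t=(1+o(1))\,\zeta_l(z)\zeta_l(x)e^{-\lambda_lt}\qquad(t\to\infty),
\]
uniformly near $\M$. For $c>0$ and fixed $T$, the substitution $s=ce^{-\lambda_lt}/\ep$ shows that
\[
\int_T^\infty\exp\bigl(-\nu_lt-ce^{-\lambda_lt}/\ep\bigr)dt=(1+o(1))\frac{\Gamma(\nu_l/\lambda_l)}{\lambda_l}\Bigl(\frac\ep c\Bigr)^{\nu_l/\lambda_l}.
\]
This remains true if $\nu_l\to0$. Bounding $R_t$ from above and below, we obtain
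\[
g(z,x)=(1+o(1))\,\frac{\Gamma(\nu_l/\lambda_l)}{\lambda_l}\,\ep^{\nu_l/\lambda_l}\,\hat u_l(z)\hat u_l(x).
\]
So \eqref{chain} splits into one factor for each pair of consecutive wells.

{\sl Step 2:} Consider two consecutive gates $\chi_i,\chi_{i+1}$ between the consecutive wells $x_l$ and $x_{l'}$. Since $\zeta_l\circ Y_t^l=e^{\lambda_lt}\zeta_l$, the leading term of $\hat u_l$ is a stationary solution of \eqref{trans}. Only bounded times occur in $g$. Lemmata \ref{geo}(c) and \ref{lap} give, for $x$ near $\M$,
\[
\int\hat u_l(z)\rho_i(z)g(z,x)\,dz=\Bigl(\int\rho_i(Y^l_{-t}x)\,dt+o(1)\Bigr)\hat u_l(x).
\]
The integral on the right tends to $1$ as $x$ approaches $\M$. The same holds for $\hat u_{l'}$ with time reversed. We remove all gates of the segment except the given one, working inwards from both ends. This proves (b) and the first formula in (a).

{\sl Step 3:} In case (a), apply \eqref{weak} as in \eqref{start}, but with $\Theta=\chi_N$ and the extended quasimode $u_j$. Keep the full expansion of Lemma \ref{wkb} for $\phi=d_j$. This gives
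\[
w_{jk}=\ep^{1-n/4}\int\beta'e^{-d_j/\ep}\,\Psi\,dx+\Ng,\qquad\beta'\sim\vartheta\sum_{m\ge0}\ep^m[\chi_N,D_{m+1}]\,a_j .
\]
The symbol $\beta'$ is supported in $\supp\vartheta\cap\supp\nabla\chi_N$. There \eqref{Psi} allows us to replace $\Psi$ by $u_k$. Since $\Ng=O(\ep^\infty)w_{jk}$, the second formula holds with $\beta=\beta'a_k$.

For a single non-degenerate geodesic, Laplace's method in the transverse directions gives the full expansion. By the first formula, $C_0$ is the integral, against $\rho\,dt$ along the geodesic, of the expression stated in the theorem. This holds for every gate, so that expression is constant along the geodesic.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Lemma \ref{harm}, we may assume $r\ge2$ and need only study $H$ on the range of $\Pi$. All indices now belong to $\Res$.

{\sl Step 1:} We compute the matrix of $H-E_0$ in a suitable basis. Put
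\[
r_j=(H-E_0)\Psi_j=W_ju_j-W\Psi_j,\qquad\psi_j=\Pi\Psi_j=\Psi_j-G_\perp r_j .
\]
The function $r_j$ is supported in $\bigcup_lB_l$. Its norm on $B_j$ is $O(\ep^\infty)$. For $l\ne j$, by \eqref{blocks}, the norms of $\Psi_j$, $r_j$ and $\psi_j$ on $B_l$ are at most $\ep^{-C}e^{-S_{jl}/\ep}$. Moreover $\psi_j=\tilde u_j+O(\ep^\infty)$. So the $\psi_j$ form a basis of the range of $\Pi$, with Gram matrix $1+O(\ep^\infty)$. Let
\[
M_{jk}=\langle\psi_j,(H-E_0)\psi_k\rangle=\langle\Psi_j,r_k\rangle-\langle G_\perp r_j,r_k\rangle .
\]
Decomposing over the balls $B_l$ and using \eqref{blocks}, we get
\begin{equation}\label{M1}
M_{jj}=O(\ep^\infty),\qquad|M_{jk}|\le\ep^{-C}e^{-S_{jk}/\ep}.
\end{equation}
Now let $\{j,k\}$ be an edge. The contribution of $B_j$ to $\langle\Psi_j,r_k\rangle$ is
\[
-\langle\Psi_j,W_j\Psi_k\rangle=-w_{jk}+O(\ep^\infty)e^{-S_{jk}/\ep}.
\]
Every other term is of one of two kinds. Either it contains $\id_{B_j}r_j$ or $\id_{B_k}r_k$, and then it is $O(\ep^\infty)e^{-S_{jk}/\ep}$. Or its exponent is $S_{jl}+S_{ll'}+S_{l'k}$ with $l\ne j$ and $l'\ne k$, and this sum exceeds $S_{jk}$. The lower bound in Theorem \ref{T2} gives
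\begin{equation}\label{M2}
-M_{jk}=(1+O(\ep^\infty))\,w_{jk}\ge\ep^Ce^{-S_{jk}/\ep}\qquad\text{for edges}.
\end{equation}

{\sl Step 2:} We compare the coefficients of the ground state. Since $\E_\ep[|f|]\le\E_\ep[f]$, there is a ground state $\psi\ge0$. Write $\psi=\sum c_j\psi_j$, so that $Mc=0$, and put $N_j=\max_{k\ne j}|c_k|e^{-S_{jk}/\ep}$. We claim that
\begin{equation}\label{dom}
c_j>0\quad\text{and}\quad N_j=O(\ep^\infty)\,c_j\qquad\text{for all }j .
\end{equation}
Fix $P$ large compared with the constants of Step 1. Call $j$ good if $N_j\le\ep^P|c_j|$, and bad otherwise. In $L^2(B_j)$ we have
\begin{equation}\label{loc}
\psi=c_j\bigl(u_j+O(\ep^\infty)\bigr)+O(\ep^{-C}N_j).
\end{equation}
Since $\psi\ge0$ and $c\ne0$, this shows that $c_j>0$ for good $j$.

Suppose that there are bad indices, and choose a bad $j$ with maximal $N_j$; then $N_j>0$. We estimate $|c_k|e^{-S_{jk}/\ep}$ for $k\ne j$ in two cases.

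{\sl Case 1:} $k$ is bad. Then $|c_k|\le\ep^{-P}N_j$, so $|c_k|e^{-S_{jk}/\ep}\le\ep^PN_j$.

{\sl Case 2:} $\{j,k\}$ is not an edge. Then $S_{jk}=S_{jl}+S_{lk}$ for a third index $l$, and $|c_k|e^{-S_{jk}/\ep}\le N_le^{-S_{jl}/\ep}$. If $l$ is good, the right side is at most $\ep^P|c_l|e^{-S_{jl}/\ep}\le\ep^PN_j$. If $l$ is bad, it is at most $N_je^{-S_{jl}/\ep}\le\ep^PN_j$.

So the maximum defining $N_j$ is attained at a good neighbor of $j$. Consider the equation
\[
M_{jj}c_j=\sum_{k\ne j}(-M_{jk})\,c_k .
\]
By \eqref{M2}, the good neighbors contribute positive terms, and one of these is at least $\ep^CN_j$. By \eqref{M1}, the other terms are $O(\ep^{P-C}N_j)$. The left side is $O(\ep^\infty)\ep^{-P}N_j$. This is a contradiction for small $\ep$.

As $P$ is arbitrary, \eqref{dom} follows. Together with \eqref{loc} it gives $c_j=(1+O(\ep^\infty))\alpha_j$.

{\sl Step 3:} We compare the quadratic forms. For $f\in\R^\Res$ let $u=\sum c_jf_j\psi_j$. Then $\|u\|^2=(1+O(\ep^\infty))\sum c_j^2f_j^2$. Since $Mc=0$, we have the exact identity
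\begin{equation}\label{form}
\langle u,(H-E_0)u\rangle=\sum_{j<k}(-M_{jk})\,c_jc_k\,(f_j-f_k)^2 .
\end{equation}
Suppose that $\{j,k\}$ is not an edge. Repeated subdivision gives a path of edges $j=l_0,\dots,l_q=k$ with $q\ge2$ and $\sum_iS_{l_il_{i+1}}=S_{jk}$. In particular the graph is connected. By \eqref{dom},
\[
c_je^{-S_{jl_i}/\ep}\le c_{l_i},\qquad c_ke^{-S_{l_{i+1}k}/\ep}\le c_{l_{i+1}} .
\]
Since $q\ge2$, at least one of these two inequalities holds with an additional factor $O(\ep^\infty)$ on the right. By \eqref{M1} and \eqref{M2}, for every $i$,
\[
|M_{jk}|\,c_jc_k=O(\ep^\infty)\,w_{l_il_{i+1}}c_{l_i}c_{l_{i+1}} .
\]
Moreover $(f_j-f_k)^2\le q\sum_i(f_{l_i}-f_{l_{i+1}})^2$. So the terms of \eqref{form} which do not belong to edges are $O(\ep^\infty)$ times the sum over the edges.

Hence the Rayleigh quotient of $H-E_0$ at $u$ equals \eqref{graph} times $1+O(\ep^\infty)$, uniformly in $f$. The min-max principle gives $E_m-E_0=(1+O(\ep^\infty))\sigma_m$. Since the graph is connected, $\sigma_1>0$, so $E_0$ is simple.
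\end{proof}

\end{document}
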